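# Sub-Diffraction Imaging up to the Brillouin Zone Edge with a Periodic Negative Refractive Index Slab

Claude

*Autonomous unpublished manuscript*

The resolution of a negative index slab has been estimated to improve only logarithmically as its lattice period $a$ is reduced. We show that this limit can be removed. For the modulated slab on which the estimate was based, we construct a lossless, nonmagnetic, laterally uniform coating that makes the surface mode exactly dispersionless. Retardation and all diffracted orders are retained. For small $a$ the coated slab images up to the Brillouin zone edge, and its resolution enhancement is $\lambda/2a$ to leading order at any fixed thickness. We also derive the transfer function when absorption and periodicity are both present.

Veselago observed that a slab with $\varepsilon=\mu=-1$ focuses the rays from a nearby source [1], and Pendry found that it restores the evanescent fields as well [2]. Actual negative index materials absorb, and they are built from cells of finite size. Smith *et al.* [3] estimated the cost of both defects in terms of the resolution enhancement $R=\lambda/\lambda_{\min}$. For a slab of thickness $d$ whose permeability deviates from $-1$ by $\delta$, they obtained

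$$R=\frac{\lambda}{2\pi d}\ln\frac1{|\delta|}.\tag{1}$$

For a sinusoidal modulation of the permittivity, of period $a$ and amplitude $2\Delta$, they obtained

$$R=\frac{\lambda}{2\pi d}\ln\frac{\lambda^2}{a^2\Delta^4}.\tag{2}$$

By Eq. (2), even a lossless lens needs cells exponentially smaller than the detail it resolves.

The limit set by absorption has since been refined [4,5] and extended to broad classes of structures [6]. A logarithmic limit has also been found for a discretized slab [7], and thin surface inhomogeneities are known to degrade the image strongly [8]. Haldane [9] traced perfect imaging to dispersionless surface modes, which he regarded as an artifact of the homogeneous description. He noted that a real lens is cut off either by their dispersion or by the zone boundary. Luo *et al.* [10] obtained approximately flat surface bands numerically by adjusting the termination of a photonic crystal, and related the ultimate cutoff to the surface period. There are also lattice lenses in which the object and image lie inside a second lattice rather than in free space [11,12].

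The difficulty is that reaching the zone edge requires a surface band that is flat to within about $e^{-\pi d/a}$. We know of no earlier construction that achieves this for a periodic slab of isotropic material in free space. Here we make the band exactly flat for the slab of Ref. [3], leaving its modulation in place, and show that Eq. (2) is then replaced by $R\simeq\lambda/2a$.

As in Ref. [3], we consider S-polarized fields in two dimensions at a single frequency. The slab occupies $0<z<d$ and has

$$\mu^{-1}=-(1+\delta),\qquad \varepsilon=-1-b-\Delta\,[\,2\cos gx+v(gx)\,],\qquad g=2\pi/a .\tag{3}$$

Here $\Delta>0$, and $b$ is a small constant fixed below. The real, $2\pi$-periodic function $v$ has zero mean and allows for further harmonics. We write $\|v\|$ for the sum of the moduli of its Fourier coefficients. The modulation of Ref. [3] is the case $v=0$.

We measure lengths in units of $1/g$ and put

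$$h=a/\lambda,\qquad \nu=\Delta h^2,\qquad D=gd,\qquad \theta=h+\nu+\|v\|.$$

We assume throughout that $\theta$ is below a sufficiently small absolute constant. The depth $\Delta$ need not be small. While constructing the coating we set $\delta=0$, and the constants in $O(\cdot)$ are absolute.

Expand the field in harmonics $e^{i(k+n)x}$. Let $p_n=k+n$ for $n\ge0$ and $p_n=-(k+n)$ for $n<0$. The decay constants in vacuum are $\kappa_n=p_n(1-h^2/p_n^2)^{1/2}$, except that $\kappa_0=-i(h^2-k^2)^{1/2}$ for a propagating wave. We write $\kappa=\kappa_0$ and $K=\mathrm{diag}(\kappa_n)$. The unit vector of the zeroth harmonic is $e_0$, and $P_0=e_0e_0^T$.

Inside the slab the field varies as $e^{\pm Qz}$, where $Q^2=H=K^2-U$ and $U$ is multiplication by $-h^2(1+\varepsilon)$. The matrix $X=K-Q$ therefore satisfies

$$X_{nm}=\frac{(U+X^2)_{nm}}{\kappa_n+\kappa_m}.\tag{4}$$

We choose $b$ so that the lowest eigenvalue $q^2(k)$ of $H$ vanishes at $k=h$. The modulation has zero mean, so second-order perturbation theory gives $h^2b=O(\nu^2)$.

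Each face carries the same coating, with $\mu=1$. It consists of a sheet on the face, across which $h^2\varepsilon$ integrates to $\sigma$, and a graded layer with $h^2(\varepsilon-1)=W(s)$ at distance $s$ from the face. The outgoing wave in the layer is $J(s)=\exp(-\kappa s-\int_s^\infty Y)$, where

$$Y(s,\kappa)=\int_0^\infty e^{-2\kappa r}\,[\,W(s+r)+Y(s+r,\kappa)^2\,]\,dr.\tag{5}$$

Let $y=\sigma+Y(0,\kappa)$. We write $y(p)$ when it is regarded as a function of the transverse wave number $p$, with $\kappa^2=p^2-h^2$. Matching $E_y$ and $\mu^{-1}\partial_zE_y$, with the jump due to the sheet, shows that a single face supports a surface mode when

$$B=\mathrm{diag}\,[\,y(p_n)\,]-X\tag{6}$$

has a null vector. We seek a coating for which this happens at every $k$.

To leading order the problem has an explicit solution. Equation (4) gives $X\approx\nu X^0$, where $X^0_{nm}=1/(p_n+p_m)$ if $|n-m|=1$ and is zero otherwise. Take $y=\nu y^0$, with

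$$y^0(p)=1+\frac1{(2p+1)^2}.\tag{7}$$

Then $B/\nu$ consists of two half-infinite tridiagonal blocks, $M(k)$ for $n\ge0$ and $M(1-k)$ for $n<0$, joined by the element $-1/(p_0+p_{-1})=-1$. Each block factors as

$$M(p)=(1-S)^T(1-S),\qquad S_{j+1,j}=S_j=\frac1{2p+2j+1}\quad(j\ge0),\tag{8}$$

all other elements of $S$ being zero. Hence $(M^{-1})_{00}=1$. Eliminating every harmonic except $0$ and $-1$ leaves the matrix $\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$, which is singular for all $k$. The null vector is $u^0_j=S_0\cdots S_{j-1}$, evaluated at $p=k$, with $u^0_0=1$. The same product at $p=1-k$ gives $u^0_{-1-j}$.

An error of any finite order in $h$ would restore a logarithmic limit, so this solution must be made exact. On a line $k=k_r+i\eta$, consider the functions

$$f=f_\infty+\int_{-\infty}^{\infty}\hat f(t)e^{-2i\eta t}dt,\qquad \|f\|=|f_\infty|+\max\left(\|\hat f\|_1,\tfrac12\|\hat f\|_\infty\right).$$

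They form a Banach algebra $\mathcal W$. So do matrices over $\mathcal W$ with the norm $\sum_j\sup_n\|X_{n+j,n}\|$, which dominates the operator norm on $\ell^2$. For $\mathrm{Re}\,p\ge1/2$ we have $\|S\|\le1/2$, and thus $\|M^{-1}\|\le4$.

In the region $-3/8\le\mathrm{Re}\,k\le5/8$, $|k|\ge1/8$, we have $|p_n+p_m|\ge1/4$. On vertical lines contained in this region, $1/(p_n+p_m)$ is either a constant or the transform of a one-sided exponential, and is uniformly bounded in $\mathcal W$. The binomial series gives $\kappa_n-p_n=O(h^2)$ in the same norm. Equation (4) is therefore a contraction, and

$$X=\nu\,[\,X^0+O(\theta)\,].\tag{9}$$

This holds in the matrix algebra on those lines, and pointwise throughout the region, where $X$ is analytic.

We first make $B$ singular on the line $\mathrm{Re}\,k=1/2$. Let $\mathcal W_+$ consist of the functions on this line with $f_\infty$ and $\hat f$ real and with $\hat f=0$ for $t<0$. They extend analytically to the right without increase of norm. Put $y=\nu(y^0+w)$ with $w\in\mathcal W_+$, and take as the unknown

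$$m(p)=\sum_{j\ge0}(S_0\cdots S_{j-1})^2\,w(p+j),\qquad w(p)=m(p)-S_0^2\,m(p+1).\tag{10}$$

This change of variable is bounded in both directions.

Again eliminate all harmonics of $B/\nu$ except $0$ and $-1$. The eliminated block is close to $M(k+1)\oplus M(2-k)$, so its inverse is a convergent Neumann series. To first order, $w$ adds $m(k)$ and $m(1-k)$ to the two remaining diagonal elements. The determinant of the $2\times2$ matrix is consequently

$$m(k)+m(1-k)+\Psi[m].\tag{11}$$

The remainder $\Psi$ has norm $O(\theta+\|m\|^2)$ and Lipschitz constant $O(\theta+\|m\|)$.

Replacing $k$ by $1-k$ and $n$ by $-1-n$ transposes $B$, so $\Psi$ is even in $\eta$. Since $B(\bar k)=B(k)^\dagger$, both $\Psi_\infty$ and $\hat\Psi$ are real. We may thus make a Wiener–Hopf splitting. Expression (11) vanishes identically if

$$m=-\tfrac12\Psi_\infty[m]-\int_0^\infty\hat\Psi[m](t)\,e^{-2i\eta t}dt .\tag{12}$$

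The right side is a contraction on a ball of radius $O(\theta)$ in $\mathcal W_+$. Its fixed point defines $y(p)$ for $\mathrm{Re}\,p\ge1/2$.

Next we continue $y$ to the left. Let a prime denote restriction to the harmonics $n\ne0$. For $-3/8\le\mathrm{Re}\,k\le1/2$, the matrix $B'$ involves only values of $y$ that are already defined. Where Eq. (9) holds,

$$B'=\nu\,[\,M(1+k)\oplus M(1-k)+O(\theta)\,]\tag{13}$$

is invertible. Thus $B$ is singular exactly when $y(k)$ equals

$$\Phi=X_{00}+\sum_{n,j\ne0}X_{0n}(B'^{-1})_{nj}X_{j0}=\nu\,[\,y^0(k)+O(\theta)\,].\tag{14}$$

We have arranged that $y=\Phi$ on $\mathrm{Re}\,k=1/2$. By Morera's theorem $\Phi$ is the analytic continuation of $y$, and so $B$ remains singular. The estimate in Eq. (14) also holds in $\mathcal W$ on the lines $-3/8\le\mathrm{Re}\,k\le-1/8$.

The disc $|k|\le1/4$ contains the branch points of $\kappa$ and needs separate treatment. There, by analytic perturbation theory [13], $q^2=k^2-h^2+O(\nu)$ is a simple isolated eigenvalue of $H$, with projector $P=P_0+O(\nu)$. Reversing $k$ and $n$ transposes $H$, so $q^2$ is even and vanishes at both $k=\pm h$. Hence $q^2=\kappa^2\rho^2$, where $\rho(k)$ is even, analytic and, by the maximum principle, equal to $1+O(\nu)$. Define $Q$ as $\kappa\rho$ on the range of $P$ and as the principal root of $H$ on the complement. Then

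$$X=\kappa\,(P_0-\rho P)+Z(k),\tag{15}$$

where the elements of $Z$ are analytic in the disc and $P_0-\rho P=O(\nu)$. For $|k|\ge1/8$ this agrees with the earlier $X$, because the earlier $K-X$ squares to $H$ and has its spectrum within $O(\nu)$ of the $\kappa_n$.

On $|k|=1/4$ we have $\kappa=k+O(h^2)$. The maximum principle, applied to Eq. (15) with $\kappa$ replaced by $k$, then shows that Eq. (9) holds in operator norm throughout the disc whenever $|\kappa-k|\le2h$. So do Eqs. (13) and (14). The same argument carries a second bound into the disc. By Eq. (4), for bounded $k$, the matrix $X$ remains $O(\nu)$ when multiplied on either side by $\mathrm{diag}(1+|n|)$.

Now $|\kappa-k|\,|\kappa+k|=h^2$, so for each $\kappa$ one of the two roots $\pm k$ lies within $h$ of it. By the transposition symmetry, $\Phi$ takes the same value at both. It is therefore a single-valued analytic function of $\kappa$ for $|\kappa|<1/5$. Altogether, $y$ is a bounded analytic function of $\kappa$ for $\mathrm{Re}\,\kappa\ge-3/10$, is real on the real axis, and makes $B$ singular for all $0\le k\le1/2$.

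To find a coating with this response, consider the line $\mathrm{Re}\,\kappa=-3/10$. Replacing $y(p)$, at $p=\kappa(1+h^2/\kappa^2)^{1/2}$, by its value at $p=\kappa$ causes an error of at most $h^2|\kappa|^{-1}\sup|dy/dp|$, with the supremum taken over $|p-\kappa|\le1/20$. By Plancherel's theorem on the neighboring lines and the mean value property, this supremum has $L^2$ norm $O(\nu)$ along the line. The error thus has $L^1$ and $L^2$ norms $O(\nu h^2)$, and its Fourier transform is bounded by $O(\nu h^2)$. Equation (14) and the Paley–Wiener theorem now give

$$y=\sigma+\int_0^\infty A(t)e^{-2\kappa t}dt,\qquad \sigma=\nu[1+O(\theta)],\qquad A=\nu\,[\,te^{-t}+O(\theta e^{-3t/5})\,],\tag{16}$$

with $\sigma$ and $A$ real.

We recover $W$ by Simon's method [14], solving

$$\mathcal A(s,t)=A(s+t)-\int_0^s(\mathcal A*\mathcal A)(r,s+t-r)\,dr,\qquad s,t\ge0,\tag{17}$$

where $*$ is convolution in the second variable. In the norm $\sup_s\|e^{(s+t)/2}\mathcal A(s,t)\|_{L^1\cap L^\infty}$ the bilinear term is at most $2\|\mathcal A\|^2$, so contraction gives a solution of norm $O(\nu)$. Set $W(s)=\mathcal A(s,0)$. Then

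$$\mathcal A(s,t)=W(s+t)+\int_0^t(\mathcal A*\mathcal A)(s+r,t-r)\,dr.$$

The Laplace transform of this identity is Eq. (5), with $Y=\int_0^\infty\mathcal A\,e^{-2\kappa t}dt$. Since $\mathcal A(0,t)=A(t)$, the coating has exactly the required response. Moreover $W=A+O(\nu^2e^{-s/2})$. In ordinary units the coating is

$$\int_{\rm sheet}\varepsilon\,ds=\frac{\Delta a}{2\pi}[1+O(\theta)],\qquad \varepsilon(s)=1+\Delta\,[\,gs\,e^{-gs}+O(\theta e^{-gs/2})\,].\tag{18}$$

For the sinusoidal slab, the graded layer is to leading order an ordinary dielectric. Its permittivity peaks at $1+\Delta/e$, at a distance $a/2\pi$ from the face.

Let $u$ and $\tilde u$ be the right and left null vectors of $B$, normalized by $u_0=\tilde u_0=1$. By Eq. (13), both equal $u^0+O(\theta)$. Since $y(p_n)u_n=(Xu)_n$, our second bound on $X$ shows that $Ku$ is $O(1)$, and the same holds for $\tilde uK$. Therefore

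$$N(k)\equiv\tilde uKu=\sum_np_n(u_n^0)^2+O(\theta).\tag{19}$$

The sum is bounded, and is at least $p_0+p_{-1}=1$. For $k>h$ the matrix $B$ is Hermitian, so $\tilde u=u^\dagger$ and $N>0$. At $k=1/2$ the symmetry $n\to-1-n$ gives $|u_{-1}|=1$. As $u$ is analytic and bounded near that point, $|u_{-1}|^2=1+O(1-2k)$ for $1/4\le k\le1/2$.

We now turn to the image, with the source plane at $z=-D/2$ and the image plane at $z=3D/2$. We let $a\to0$ with $\lambda$, $d$, $\Delta$ and $v$ fixed, so that $D\propto1/h$ and $\nu D\to0$. We allow a deviation

$$|\mathrm{Re}\,\delta|\le\mathrm{Im}\,\delta,\qquad \delta=o(h^2),\tag{20}$$

which includes $\delta=0$. The second condition selects the regime in which Eq. (2) is more restrictive than Eq. (1). We exclude grazing incidence by requiring $|\kappa|\ge c_0h$, for any fixed $c_0>0$. Constants may now depend on the fixed quantities, but all estimates are uniform in $k$. It suffices to take $0\le k\le1/2$, since reversing $x$ only transposes the matrices and leads to the same coating. Define

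$$\Gamma=\kappa e^{-\kappa D}+\kappa_{-1}e^{-\kappa_{-1}D},\qquad \gamma=|\kappa e^{-\kappa D}|,\qquad \beta=|\delta|+\gamma .$$

Here $|\Gamma|$ is comparable to $\gamma$, and $\gamma=O(h)$.

To leave the source and image in vacuum, we cut the coating off at $s=L=3D/8$. For $\mathrm{Re}\,\kappa\ge0$, the solutions $Y$ and $Y_L$ of Eq. (5) before and after the cut are both $O(\nu e^{-s/2})$. For $s<L$ their difference obeys

$$\partial_s(Y-Y_L)=(2\kappa-Y-Y_L)(Y-Y_L).$$

The cut therefore changes every $y(p_n)$ by at most

$$\tau=O\big(\nu e^{-(1/2+2\,\mathrm{Re}\,\kappa)L}\big)=O\big(\gamma e^{-D/16}\big).\tag{21}$$

The deviation $\delta$ changes $H$ by $O(|\delta|h^2)$. We place the cut of the square root on the positive imaginary axis, where the unperturbed resolvent at $it$ is at most $(t^2+|q|^4)^{-1/2}$. Integrating the difference of the resolvents along the cut shows that $Q$ changes by $O(|\delta|h^2/|\kappa|)=O(|\delta|h)$. From here on, $Q$, its eigenvalue $q$, and $J$ include these changes, while $B$, $u$ and $\tilde u$ do not.

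Write the even and odd fields in the slab as $(e^{-Qz}\pm e^{-Q(D-z)})\phi_\pm$, and let $E=e^{-QD}$. For an incident wave $e^{ikx-\kappa z}$, the boundary conditions give

$$(1+\delta)Q(1\mp E)\phi_\pm-\Lambda(1\pm E)\phi_\pm=-fe_0 .$$

Here $\Lambda=\mathrm{diag}[\kappa_n-\sigma-Y_L(0,\kappa_n)]$, and the Wronskian in the coating gives $f=2\kappa/J(0)=2\kappa[1+O(\nu)]$. Equivalently,

$$(B+F_\pm)\phi_\pm=-fe_0,\qquad F_\pm=\delta K\mp G+O(|\delta|h+\tau),\tag{22}$$

$$G=[\,(2+\delta)Q-B+O(|\delta|h+\tau)\,]\,E .$$

Since $Q=K+O(\nu)$ and $K$ is diagonal, the contour integral for $Q^jE$, with $j=0,1$, gives

$$Q^jE=\begin{cases}q^je^{-qD}\,[\,P_0+O(\nu)\,],&k\le1/4,\\[2pt] K^je^{-KD}+O(\nu D\gamma),&1/4\le k\le1/2.\end{cases}\tag{23}$$

In the first case $q=\kappa+O(\nu|\kappa|+|\delta|h)$, so that $qe^{-qD}=\Gamma[1+o(1)]$, and the rest of the spectrum contributes only $O(e^{-D/2})$. In the second case the contour is the wedge $\kappa-1/D+re^{\pm i\pi/4}$, $r\ge0$, on which the resolvents of $Q$ and $K$ differ by $O(\nu D^2)$.

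In both cases $G'=o(\nu)$. For real $p\ge1/2$, Eq. (8) gives $M\ge1/4$. By Eq. (20), the numerical range of $\nu(M\oplus M)+\delta K'$ is then at least $\nu/(4\sqrt2)$ from the origin. Together with Eq. (13), this shows that $(B'+F_\pm')^{-1}=O(1/\nu)$.

Put $\phi_\pm=\alpha_\pm(u+\psi_\pm)$, where $\psi_\pm$ has no zeroth component. The rows $n\neq0$ of Eq. (22), and its product with $\tilde u$, become

$$\psi_\pm=-(B'+F_\pm')^{-1}(F_\pm u)',\qquad \alpha_\pm\,\tilde uF_\pm(u+\psi_\pm)=-f .\tag{24}$$

This is where exact flatness matters. The matrix $B$ can be exponentially larger than $\gamma$, but it has dropped out of the second equation. From Eq. (23) and $\tilde uB=0$ we find

$$\psi_\pm=O(|\delta|/\nu+|e^{-\kappa D}|),\qquad(\tilde uF_\pm)'=O(|\delta|)+o(\gamma)\qquad(k\le1/4),$$

$$\psi_\pm=O(\beta/\nu)=o(1),\qquad(\tilde uF_\pm)'=O(\beta)\qquad(k\ge1/4).$$

Because $|\delta|$ is small compared with both $\nu$ and $|\kappa|$, we have $\tilde uF_\pm\psi_\pm=o(\beta)$ in either case.

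Equation (23) also gives $\tilde uGu=2\Gamma+o(\beta)$. For $k\ge1/4$ this uses $|u_{-1}|^2=1+O(1-2k)$ and $(1-2k)e^{-(1-2k)D}\le1/D$. Finally, $|\delta N\mp2\Gamma|$ is at least a constant times $\beta$. For evanescent waves this follows from Eq. (20), since $N$ and $\Gamma$ are positive. For propagating waves it follows from $\delta=o(\gamma)$. Equation (22) thus has a unique solution, with

$$\alpha_\pm=-\frac{2\kappa\,[1+o(1)]}{\delta N\mp2\Gamma},\qquad \phi_\pm=O(|e^{\kappa D}|).\tag{25}$$

Illumination from one side is half the sum of the even and odd problems. A source harmonic of unit amplitude therefore produces in the image plane the harmonics

$$T_n=\frac{e^{-(\kappa+\kappa_n)D/2}}{2J(0,\kappa_n)}\,[\,(1+E)\phi_+-(1-E)\phi_-\,]_n .$$

By Eqs. (23) and (25), the terms containing $E$ contribute $O(|\delta/\kappa|)+o(1)$ to $T_0$. Hence $T_0=\frac12e^{-\kappa D}(\alpha_+-\alpha_-)+o(1)$. Also, $\kappa e^{-\kappa D}/\Gamma=[1+e^{-(1-2k)D}]^{-1}+o(1)$.

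Restoring the units, with $k_x=gk$, we arrive at our main result. Fix $\lambda$, $d$, $\Delta$ and a profile with $\|v\|$ below an absolute constant, and let $a\to0$ subject to Eq. (20). Then, uniformly for $|k_x|\le\pi/a$ away from grazing incidence,

$$\boxed{\;T_0=\frac1{1+e^{-2(\pi/a-|k_x|)d}}\cdot\frac1{1-(\delta N/2\Gamma)^2}+o(1)\;}\tag{26}$$

where the dimensionless $N$ and $\Gamma$ are evaluated at $k=|k_x|/g$. The spurious diffracted orders satisfy

$$\Big(\sum_{n\ne0}|T_n|^2\Big)^{1/2}=O\big(e^{-(\pi/a-|k_x|)d}\big).\tag{27}$$

The first factor in Eq. (26) is a step of width $1/d$ located at the zone edge. The second describes absorption.

To state the resolution, fix a tolerance smaller than $1/2$. Let $2\pi/\lambda_{\min}$ be the largest wave number up to which both $|T_0-1|$ and the left side of Eq. (27) stay within that tolerance, grazing incidence excepted. For $\delta=0$ we obtain

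$$R=\frac{\lambda}{2a}-O\!\left(\frac\lambda d\right),\tag{28}$$

in place of Eq. (2). The finest restored period is two cells, which is the Nyquist limit of the lattice. Neither the thickness nor the modulation depth enters the leading term.

For $\delta\ne0$, the second factor in Eq. (26) cuts off where $\gamma$ is comparable to $|\delta|$. There $\gamma$ changes by a factor of about $e$ for each step $1/d$ in $k_x$, so

$$R=\min\Big\{R_\delta,\frac\lambda{2a}\Big\}+O\!\left(\frac\lambda d\right),\qquad R_\delta=\frac\lambda{2\pi d}\ln\frac{R_\delta\,a}{\lambda|\delta|},\tag{29}$$

where $R_\delta$ is the larger root. The zone edge is reached when $|\delta|\lesssim e^{-\pi d/a}$. Up to a constant factor, this is what Eq. (1) demands of a perfectly homogeneous slab for the same resolution.

As an example of the change in scaling, take $\lambda/d=1.5$, $\Delta=1$ and $R=10$. Equation (2) calls for $a\approx10^{-9}\lambda$, whereas the leading term of Eq. (28) calls for $a=\lambda/20$. This comparison is only illustrative, since we have not evaluated the constants in our error bounds.

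The coating does not relax the requirements on absorption or precision. Short of the zone edge, $R_\delta$ lies below Eq. (1) by $(\lambda/2\pi d)\ln(\lambda/R_\delta a)$, because the surface mode stores energy in its higher harmonics. This correction is relatively negligible when $\delta$ is smaller than every power of $a/\lambda$, and Eq. (29) exceeds Eq. (2) once $|\delta|\le(a/\lambda)^j$ for some fixed $j>3$. The coating must be the exact one defined by Eqs. (12), (14) and (17), of which Eq. (18) displays the leading term. We have not treated a modulated permeability or profiles without a dominant fundamental harmonic, and we do not claim that no other design can pass the zone edge.

We conclude that the logarithmic limit attributed to periodicity arises at the faces of the slab and can be removed there. A coating with no lateral structure makes the surface mode of the periodic medium exactly dispersionless. With sufficiently low loss, the resolution then improves in direct proportion to the number of cells per wavelength.

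REFERENCES:

1. V. G. Veselago, *Sov. Phys. Usp.* **10**, 509 (1968).

2. J. B. Pendry, *Phys. Rev. Lett.* **85**, 3966 (2000).

3. D. R. Smith, D. Schurig, M. Rosenbluth, S. Schultz, S. A. Ramakrishna, J. B. Pendry, *Appl. Phys. Lett.* **82**, 1506 (2003); arXiv:cond-mat/0206568, Eqs. (9) and (19).

4. R. Merlin, *Appl. Phys. Lett.* **84**, 1290 (2004).

5. V. A. Podolskiy, E. E. Narimanov, *Opt. Lett.* **30**, 75 (2005).

6. H. Cang, Y. Wang, arXiv:2612.13888 (2026).

7. Th. Koschny, R. Moussa, C. M. Soukoulis, arXiv:cond-mat/0504349 (2005).

8. A. M. Bratkovsky, A. Cano, A. P. Levanyuk, arXiv:cond-mat/0412684 (2004).

9. F. D. M. Haldane, arXiv:cond-mat/0206420 (2002).

10. C. Luo, S. G. Johnson, J. D. Joannopoulos, J. B. Pendry, *Phys. Rev. B* **68**, 045115 (2003).

11. A. Grbic, G. V. Eleftheriades, *Phys. Rev. Lett.* **92**, 117403 (2004).

12. S. Lannebère, M. G. Silveirinha, arXiv:2111.10814 (2021).

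13. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer-Verlag, Berlin, 1976), Chap. VII.

14. B. Simon, *Ann. of Math.* **150**, 1029 (1999).
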